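# A short proof of the central limit theorem for linear eigenvalue statistics of non-Hermitian random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cipolloni, Erdős and Schröder proved that the linear eigenvalue statistics of a matrix with complex i.i.d. entries are asymptotically Gaussian for test functions in $H^{2+\delta}$, and computed the limiting variance and the order-one correction to the mean. We give a short proof of their theorem, including the polynomial rate for all moments, which also covers $\delta=0$. It uses no Dyson Brownian motion, no multi-resolvent local law and no central limit theorem for resolvents. Instead, we average the log-determinant over a small Gaussian component. An exact formula shows that this replaces the smallest singular values by a constant.

## 1. Introduction

Let $X$ be an $n\times n$ matrix with independent, identically distributed, centred complex entries of variance $1/n$, and let $\sigma_1,\dots,\sigma_n$ be its eigenvalues. For a regular function $f$ put

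$$S_X(f):=\sum_{i=1}^n f(\sigma_i),\qquad L_n(f):=S_X(f)-\mathbf E S_X(f).\tag{1.1}$$

Although the sum has $n$ terms, $L_n(f)$ has a Gaussian limit without any normalisation.

For Gaussian entries (the *Ginibre ensemble*) this was shown by Forrester [13] for radial $f$ and by Rider and Virág [23] in general. Rider and Silverstein [22] treated non-Gaussian entries and analytic $f$. Tao and Vu [25] and Kopel [17] treated entries whose first four moments are Gaussian. The general case is due to Cipolloni, Erdős and Schröder [8], who also found how the limit depends on the fourth cumulant. Their result has since been extended to real matrices [9], mesoscopic scales [10] and matrix dynamics [4], and the methods have led to bounds and asymptotics for the number variance [6, 7].

The usual starting point is Girko's formula [14],

$$S_X(f)=\frac1{4\pi}\int_{\mathbb C}\Delta f(z)\,\ell_0(X-z)\,d^2z,\qquad \ell_\eta(Y):=\log\det(Y^*Y+\eta^2).\tag{1.2}$$

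The main obstacle is that the singular values of $X-z$ of size $1/n$ contribute at order one to $\ell_0$, and local laws do not resolve them. In [8] they are shown to decorrelate in $z$ by coupling several Dyson Brownian motions (DBM). That step needs a local law for products of two resolvents, proved by a diagrammatic expansion. A central limit theorem for resolvents then handles the larger singular values. As far as we know, all later proofs for general entries also rely on the relaxation of DBM and on multi-resolvent local laws.

Our argument has three parts. We add to $X$ a Ginibre matrix $\sqrt\tau\widetilde X$ with $\tau=n^{-3/5}$. Since $\tau\ll n^{-1/2}$, this barely changes the law of $S_X(f)$.

1. *Averaging over $\widetilde X$ turns $\ell_0$ into $\ell_\eta$ with $\eta\approx\tau$*, up to a constant and a small error. This follows from an exact double integral (Lemma 6.1). The smallest singular values survive only as the number $1/2$.
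2. *The fluctuation caused by $\widetilde X$ disappears after the $z$-integration.* For this, a crude bound on the expectation of a product of two resolvents suffices (Proposition 5.1).
3. Since $\tau\gg n^{-2/3}$, *the regularised statistic can be compared directly with the Ginibre case*. The fourth cumulant enters through one Taylor coefficient. The Ginibre case takes one integration by parts.

Several ingredients have earlier sources. Adding a Gaussian component in order to use exact formulas goes back to Johansson [15]; see [20] for non-Hermitian matrices. Short-time comparison is used as in [5], and Gaussian interpolation with a fourth cumulant term as in Lytova and Pastur [19]. The two-resolvent equation and the role of singular vector overlaps come from [8], and bounding $|G|$ by an integral of $\Im G$ comes from [11]. The closest precedent for parts 1 and 2 is [7], where a covariance is also split by conditioning on the initial matrix; there both pieces are estimated with DBM. Determinantal expressions for the mean log-determinant of a noncentral Wishart matrix are known, see e.g. [21], and we claim no priority for the identity (6.1) itself. Section 7 is a variant of the Ward identity method of Ameur, Hedenmalm and Makarov [3], used in Stein's form as in [18].

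### Notations and conventions

We write $\mathbb D$ for the unit disk and $\langle A\rangle:=(2n)^{-1}\operatorname{Tr}A$ for $2n\times2n$ matrices. The letter $c>0$ denotes absolute constants that may change from line to line, and $\xi>0$ is arbitrarily small. We always take $n$ large. Estimates are uniform for $z$ in bounded sets.

For deterministic $B>0$ we write $A\prec B$ if $\|A\|_{L^p}\le C_{p,\xi}n^\xi B$ for all $p$ and $\xi$. This relation is stable under products and integrals. It implies $|A|\le n^\xi B$ *with very high probability*, that is, with probability $1-O(n^{-D})$ for every $D$. The converse holds when $|A|/B$ is polynomially bounded. We use the standard bound $\|X\|\prec1$, which follows from truncation and the matrix Bernstein inequality.

## 2. Main results

**Assumption 2.1.** The entries $x_{ab}$ are independent copies of $n^{-1/2}\chi$, where $\mathbf E\chi=\mathbf E\chi^2=0$, $\mathbf E|\chi|^2=1$, and $\mathbf E|\chi|^p\le C_p$ for every $p$.

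Set $\kappa_4:=\mathbf E|\chi|^4-2$ and fix a bounded open set $\Omega\supset\overline{\mathbb D}$. Let $\widehat f(k)$ be the Fourier coefficients of $f$ on the unit circle. Define

$$J_k(f):=\frac1{4\pi}\int_{\mathbb D}\Delta f\,(1-|z|^2)^k\,d^2z,\qquad k=1,2.$$

By Green's formula,

$$J_1(f)=\widehat f(0)-\frac1\pi\int_{\mathbb D}f\,d^2z,\qquad J_2(f)=\frac2\pi\int_{\mathbb D}f\,(2|z|^2-1)\,d^2z.$$

The limiting covariance is

$$C(g,f):=\frac1{4\pi}\langle\nabla g,\nabla f\rangle_{L^2(\mathbb D)}+\frac12\sum_{k\in\mathbb Z}|k|\,\overline{\widehat g(k)}\widehat f(k)+\kappa_4\overline{J_1(g)}J_1(f).\tag{2.1}$$

**Theorem 2.2 (Central limit theorem).** *Let $X$ satisfy Assumption 2.1 and let $f\in H^2_0(\Omega)$ be complex valued. Then $L_n(f)$ converges in law to a centred complex Gaussian $L(f)$ with $\mathbf E|L(f)|^2=C(f,f)$ and $\mathbf EL(f)^2=C(\bar f,f)$. For all $k,l\ge0$,*

$$\mathbf E\,L_n(f)^k\overline{L_n(f)}^{\,l}=\mathbf E\,L(f)^k\overline{L(f)}^{\,l}+O(n^{-c}).\tag{2.2}$$

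*Moreover,*

$$\mathbf ES_X(f)=\frac n\pi\int_{\mathbb D}f\,d^2z+\frac1{8\pi}\int_{\mathbb D}\Delta f\,d^2z-\frac{\kappa_4}\pi\int_{\mathbb D}f\,(2|z|^2-1)\,d^2z+O(n^{-c}).\tag{2.3}$$

*The implicit constants depend only on $k,l,\Omega,\|f\|_{H^2}$ and the $C_p$.*

Since $H_0^{2+\delta}\subset H_0^2$, this contains [8, Theorem 2.2]. The joint version for finitely many test functions follows by polarisation.

## 3. Proof strategy

Consider the Hermitisation of $X-z$ and its resolvent,

$$H^z:=W-Z,\quad W:=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\quad Z:=\begin{pmatrix}0&z\\\bar z&0\end{pmatrix},\quad G=G^z(i\eta):=(H^z-i\eta)^{-1}.$$

The block diagonal part of $G$ is $i\Im G$, and its off-diagonal blocks are adjoint to each other. If $s_j$ are the singular values of $X-z$, then

$$\Im G=\eta GG^*,\qquad \langle\Im G\rangle=\frac1n\sum_j\frac\eta{s_j^2+\eta^2}=\frac1{2n}\partial_\eta\ell_\eta(X-z).\tag{3.1}$$

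Let $v=v^z(\eta)$ be the unique positive solution of

$$(v+\eta)^2=1-|z|^2+\eta/v,\tag{3.2}$$

and put $u:=v/(v+\eta)$. Then

$$M:=iv-uZ=-(Z+i\eta+iv)^{-1},\qquad v^2+|z|^2u^2=u<1.\tag{3.3}$$

Apart from two classical Gaussian joint densities, recalled where they are used, we rely on the following two results. Both are also inputs in [8].

**Theorem 3.1 (Local law).** *Uniformly for $n^{-1}\le\eta\le n$ and deterministic $A,\mathbf x,\mathbf y$ of norm at most one,*

$$\langle(G-M)A\rangle\prec\frac1{n\eta},\qquad\langle\mathbf x,(G-M)\mathbf y\rangle\prec\frac1{\sqrt{n\eta}}.$$

This is the single-resolvent law of Alt, Erdős and Krüger [1, Theorem 5.2], [2, Theorem 5.2], in the form in which it is quoted in [8, Theorem 3.1]; see also [9, Theorem 3.1].

**Theorem 3.2 (Least singular value).** *For every fixed $A>0$,*
$$\mathbf P\big(s_{\min}(X-z)\le n^{-1-A}\big)\lesssim_A n^{-A/2}.$$

This follows from Tao and Vu [24, Theorem 3.2]. For deterministic $Y$ with $\|Y\|\le n^\gamma$, $\gamma\geq 1/2$, that theorem gives

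$$\mathbf P\big(s_{\min}(\sqrt nX+Y)\le n^{-(2A'+1)\gamma}\big)\lesssim n^{-A'+o(1)}+\mathbf P(\|\sqrt nX\|\ge n^\gamma).$$

Take $A'=3A/4$ and $\gamma$ slightly above $1/2$. By [24, Remark 5.3], the constants are uniform over laws satisfying Assumption 2.1.

We fix the scales

$$\varepsilon:=n^{-1/200},\qquad\eta_0:=\varepsilon/n,\qquad\tau:=n^{-3/5},$$

so that $\sqrt n\,\tau=\varepsilon^{20}$. We will use that

$$v^z(\eta)=\sqrt{(1-|z|^2)_+}+O(\eta/\varepsilon)\qquad\text{if }\big||z|-1\big|\ge\varepsilon,\ \eta\le\varepsilon.\tag{3.4}$$

For $|z|>1$ this holds because (3.2) gives $\eta/v\ge|z|^2-1$. For $\rho:=1-|z|^2\ge\varepsilon$, (3.2) first gives $v\ge\sqrt\rho-\eta\ge\sqrt\rho/2$, and then $0\le v+\eta-\sqrt\rho\le\eta/\rho$.

Let $\widetilde X$ be a Ginibre matrix independent of $X$, and let $\widetilde{\mathbf E}$ denote expectation over $\widetilde X$ only. Put

$$X_t:=\sqrt{1-t}\,X+\sqrt t\,\widetilde X,\qquad X':=\frac{X+\sqrt\tau\widetilde X}{\sqrt{1+\tau}}=X_{\tau/(1+\tau)}.$$

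These matrices satisfy Assumption 2.1 uniformly in $t\in[0,1]$.

Our bounds depend on $f$ only through $\|f\|_{H^2}$, so by density we may assume $f\in C_c^\infty(\Omega)$. We also take $f$ real, except at the end of Section 4.2. Define

$$\varphi(z):=\frac{\Delta f(z)}{4\pi}\mathbf 1\big(||z|-1|\ge2\varepsilon\big),\qquad\hat z:=\sqrt{1+\tau}\,z,\qquad\eta(z):=\begin{cases}\tau\sqrt{\frac{1-|z|^2}{1+\tau}},&|z|<1,\\ \tau,&|z|>1,\end{cases}$$

and consider two regularisations of (1.2):

$$F(X):=\int\varphi(z)\,\ell_{\eta_0}(X-z)\,d^2z,\qquad\widehat F(X):=\int\varphi(z)\,\ell_{\eta(z)}(X-\hat z)\,d^2z.$$

The first is accurate enough to approximate $S_X(f)$. The second involves only the scales $\eta\gtrsim\tau\varepsilon^{1/2}$. The core of the proof is that they can be exchanged.

**Proposition 3.3 (Removal of the microscopic scales).** *There is a real number $d_n$, depending only on $n$ and $f$, such that*
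$$\mathbf E|F(X')-\widehat F(X)-d_n|\lesssim n^{-c}.$$

**Proposition 3.4 (Comparison).** *With $J_k=J_k(f)$,*

$$\mathbf Ee^{iF(X)}=\mathbf Ee^{iF(X')}+O(n^{-c}),\tag{3.5}$$

$$\mathbf Ee^{i\widehat F(X)}=e^{-\kappa_4(J_1^2+iJ_2)/2}\,\mathbf Ee^{i\widehat F(\widetilde X)}+O(n^{-c}).\tag{3.6}$$

**Proposition 3.5 (Ginibre ensemble).** *For $X=\widetilde X$, where $\kappa_4=0$, formula (2.3) holds, and*
$$\mathbf Ee^{iL_n(f)}=e^{-C(f,f)/2}+O(n^{-1/4}).$$

In Section 4 we deduce Theorem 2.2 and prove Proposition 3.4. Section 5 contains the bound on products of resolvents, which is used in Section 6 to prove Proposition 3.3. Proposition 3.5 is proved in Section 7.

## 4. Central limit theorem for linear statistics

### 4.1. Preliminary reductions in Girko's formula

**Lemma 4.1.** *There are deterministic numbers $U_\eta(z)$, independent of the law of $\chi$, such that for $\eta_0\le\eta\le1$ and every fixed $p\ge1$,*

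$$\ell_\eta(X-z)-U_\eta(z)\prec1,\tag{4.1}$$

$$\int_\Omega\mathbf E\,|\ell_{\eta_0}(X-z)-\ell_0(X-z)|^p\,d^2z\lesssim n^{-c}.\tag{4.2}$$

*Moreover, all entries of $G^z(i\eta_0)$ are $\prec\varepsilon^{-1}$.*

*Proof.* We have $0\le\ell_n-2n\log n\le\|X-z\|^2/n$. For $\eta\ge1/n$, we obtain (4.1) by integrating (3.1) from $\eta$ to $n$ and using the local law. Put

$$K:=\sum_j(1+n^2s_j^2)^{-1}=\langle\Im G(i/n)\rangle\prec1.$$

For $\eta\le1/n$ we have $0\le\eta\partial_\eta\ell_\eta\le2K$. This extends (4.1) down to $\eta_0$.

Since $n^2s^2\log(1+\eta_0^2/s^2)\le\varepsilon^2$ for all $s$,

$$0\le\ell_{\eta_0}-\ell_0\le K\big[\log(1+\eta_0^2/s_{\min}^2)+\varepsilon^2\big].$$

This is $\prec\varepsilon$ on the event $s_{\min}\ge\varepsilon^{1/2}/n$, whose complement has probability $O(\varepsilon^{1/4})$ by Theorem 3.2. It is $\prec1$ on the event $s_{\min}\ge n^{-1-A}$, for any fixed $A$. On the remaining event we use $\ell_0=\sum_i\log|\sigma_i-z|^2$, which gives

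$$\int_\Omega\mathbf E|\ell_{\eta_0}-\ell_0|^{2p}\,d^2z\lesssim n^{4p}.$$

By Cauchy–Schwarz this event contributes $O(n^{2p-A/4})$. Choosing $A$ large proves (4.2).

Finally, $G(i\eta_0)-G(i/n)=i(\eta_0-1/n)G(i\eta_0)G(i/n)$. By (3.1), the rows and columns of $G(i/n)$ have norm $\prec\sqrt n$. Those of $G(i\eta_0)$ are larger by at most a factor $\varepsilon^{-1}$. This gives the last claim. ∎

The annulus removed in the definition of $\varphi$ has area $O(\varepsilon)$, so $\|\Delta f/4\pi-\varphi\|_{L^1}\lesssim\varepsilon^{1/2}$. Hence (1.2) and Lemma 4.1 give

$$\mathbf E|S_X(f)-F(X)-d_n'|\lesssim n^{-c},\qquad S_X(f)-\mathbf ES_{\widetilde X}(f)\prec1,\tag{4.3}$$

where $d_n':=\int(\Delta f/4\pi-\varphi)U_{\eta_0}$ does not depend on the law of $\chi$.

### 4.2. Proof of Theorem 2.2

By (4.3), (3.5) and Proposition 3.3,

$$\mathbf Ee^{iS_X(f)}=e^{i(d_n+d_n')}\,\mathbf Ee^{i\widehat F(X)}+O(n^{-c}).$$

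The same identity, with the same constants, holds for the Ginibre ensemble. Therefore (3.6) gives

$$\mathbf Ee^{iS_X(f)}=e^{-\kappa_4(J_1^2+iJ_2)/2}\,\mathbf Ee^{iS_{\widetilde X}(f)}+O(n^{-c}).$$

Let $\Xi$ be $S_X(f)$ minus the three explicit terms in (2.3). Apply the last identity and Proposition 3.5 to $\lambda f$. We find that

$$h(\lambda):=\mathbf Ee^{i\lambda\Xi}-e^{-\lambda^2C(f,f)/2}=O(n^{-c})\qquad\text{uniformly for }|\lambda|\le1.$$

By (4.3) and Proposition 3.5 we have $\Xi\prec1$. So every derivative of $h$ is $O(n^\xi)$ on $[-1,1]$. The interpolation inequality $\|h\|_{C^k}^2\lesssim\|h\|_{C^0}\|h\|_{C^{2k}}$ now yields $h^{(k)}(0)=O(n^{-c/3})$ for every $k$.

The case $k=1$ is (2.3). Since $L_n(f)=\Xi-\mathbf E\Xi$, the other cases give (2.2) for real $f$, and in particular $C(f,f)\ge0$.

For complex $f$, (2.3) follows by linearity. Each mixed moment of order $k$ of $L_n(\Re f)$ and $L_n(\Im f)$ is a fixed linear combination of the moments $\mathbf EL_n(\Re f+j\Im f)^k$, $0\le j\le k$. This proves (2.2). Gaussian laws are determined by their moments, so convergence in law follows. ∎

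### 4.3. Proof of Proposition 3.4

Write $\partial,\bar\partial$ for the derivatives in $x_{ab},\bar x_{ab}$. Let $\kappa_{pq}$ be the joint cumulant of $p$ copies of $\chi$ and $q$ copies of $\bar\chi$, so that $\kappa_{22}=\kappa_4$. We use the cumulant expansion

$$\mathbf E\,x_{ab}\Psi=\sum_{p+q\le m}\frac{\kappa_{p+1,q}}{p!\,q!\,n^{(p+q+1)/2}}\,\mathbf E\,\partial^p\bar\partial^q\Psi+O\big(n^{-(m+2)/2}\|\Theta\|_{L^2}\big)\tag{4.4}$$

and its conjugate. Here $\Theta$ is the supremum of the derivatives of order $m+1$ when $x_{ab}$ is replaced by $yx_{ab}$, $0\le y\le1$. The expansion is exact for polynomials of degree $m$ in $x_{ab},\bar x_{ab}$, and (4.4) follows from Taylor's formula at $x_{ab}=0$.

The supremum over $y$ costs nothing. Indeed, we have $x_{ab}\prec n^{-1/2}$, and the entries of all resolvents that we use are $\prec\varepsilon^{-1}$. By the resolvent identity, with very high probability the largest entry of $G$ then grows by at most a factor two, simultaneously for all $y$.

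Differentiate $\mathbf E\Psi(X_t)$ in $t$ and apply (4.4) with $m=3$. The second order terms cancel against Gaussian integration by parts in $\widetilde X$, leaving

$$\frac d{dt}\mathbf E\Psi(X_t)=-\sum_{k=3}^4\frac{k(1-t)^{k/2-1}}{2n^{k/2}}\sum_{p+q=k}\frac{\kappa_{pq}}{p!\,q!}\sum_{a,b}\mathbf E\,\partial^p\bar\partial^q\Psi(X_t)+O(n^{-1/2+\xi}\varepsilon^{-5}).\tag{4.5}$$

The error term is valid whenever the fifth derivatives of $\Psi$ are $\prec\varepsilon^{-5}$ in the sense above.

To compute derivatives, let $E_{ab}$ be a matrix unit. A change of one entry is a rank two perturbation of $H^z$, so a $2\times2$ determinant gives

$$\ell_\eta(X-z+wE_{ab})-\ell_\eta(X-z)=\log\big(|1+wr_{ab}|^2+|w|^2\alpha_a\alpha'_b\big),\tag{4.6}$$

where $r_{ab}:=G_{n+b,a}$, $\alpha_a:=\Im G_{aa}$ and $\alpha_b':=\Im G_{n+b,n+b}$.

Give $r_{ab}$ and $\bar r_{ab}$ weight one, and $\alpha_a\alpha_b'$ weight two. For $\Psi=e^{iF}$ or $e^{i\widehat F}$, the ratio $\Psi^{-1}\partial^p\bar\partial^q\Psi$ is then a linear combination of monomials of total weight $p+q$. Their factors may be evaluated at different points $z_l$, which are integrated against $\prod_l\varphi(z_l)$.

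For $\Psi=e^{iF}$, derivatives of order $k$ are $\prec\varepsilon^{-k}$ by Lemma 4.1. Thus (4.5) is $O(n^{1/2}\varepsilon^{-5})$. Integrating over $0\le t\le\tau/(1+\tau)$ gives (3.5), with error $O(\varepsilon^{15})$.

Now let $\Psi=e^{i\widehat F}$ and put $\psi:=n^{-1/5}\varepsilon^{-1/4}$. On the support of $\varphi$ we have $(n\eta(z))^{-1/2}\lesssim\psi$. The local law gives

$$r_{ab}\prec\psi+\delta_{ab},\qquad|\alpha_a-v|+|\alpha_b'-v|\prec\psi,\qquad\Big|\sum_ar_{ab}\Big|+\Big|\sum_br_{ab}\Big|\prec\sqrt n,\qquad\sum_{a,b}r_{ab}\prec n.$$

*Third order terms.* A monomial of weight three has either three factors $r,\bar r$, or one such factor and one factor $\alpha\alpha'$. In the first case its sum over $a,b$ is $\prec n^2\psi^3+n$. In the second case we write $\alpha=v+(\alpha-v)$, and likewise for $\alpha'$, and obtain

$$\sum_{a,b}\alpha_ar_{ab}\alpha_b'\prec n+n^{3/2}\psi+n^2\psi^3.$$

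So the terms with $k=3$ in (4.5) are $\prec\psi+n^{1/2}\psi^3\lesssim n^{-c}$.

*Fourth order terms.* The pairs $a=b$ contribute $\prec1/n$. For $a\ne b$ we may replace $r_{ab}$ by $0$ and, by (3.4), $\alpha_a\alpha_b'$ by $(1-|z|^2)_+$, with an error $\prec\psi$. We may also replace $\varphi$ by $\Delta f/4\pi$, with an error $O(\varepsilon^{1/2})$. Up to these errors, $\Psi^{-1}\partial^p\bar\partial^q\Psi/(p!\,q!)$ is the coefficient of $w^p\bar w^q$ in

$$\exp\Big(\frac i{4\pi}\int_{\mathbb D}\Delta f\,\log\big(1+|w|^2(1-|z|^2)\big)\,d^2z\Big)=1+iJ_1|w|^2-\tfrac12(J_1^2+iJ_2)|w|^4+\cdots.$$

Only $p=q=2$ contributes, and (4.5) becomes

$$\frac d{dt}\mathbf E\Psi(X_t)=(1-t)\,\kappa_4(J_1^2+iJ_2)\,\mathbf E\Psi(X_t)+O(n^{-c}).$$

Solving this equation on $[0,1]$ gives (3.6). ∎

## 5. A bound for products of resolvents

For $H_j:=H^{z_j}$, $j=1,2$, put

$$D_j:=(H_j^2+\eta^2)^{-1/2},\qquad\Lambda_\eta=\Lambda_\eta(X-z_1,X-z_2):=\langle D_1D_2\rangle.$$

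The matrices $D_j$ are positive and block diagonal. The quantity $\Lambda_\eta$ decreases in $\eta$, while $\eta^2\Lambda_\eta$ increases.

**Proposition 5.1.** *Suppose that either $\big||z_1|-|z_2|\big|\ge\varepsilon$, or $z_1=z_2$ and $|z_1|\ge1+\varepsilon$. Then*

$$\mathbf E\Lambda_\eta\lesssim\frac{\varepsilon^{-3}}{\sqrt n\,\eta}\qquad\text{for }\ \frac{\varepsilon^{-4}}n\le\eta\le n^{-1/2}.\tag{5.1}$$

*In particular, by monotonicity, $\mathbf E\Lambda_{\eta_0}\lesssim\varepsilon^{-9}\sqrt n$.*

*Proof.* Let $E_1,E_2$ be the projections onto the first and last $n$ coordinates. Call a matrix *block-scalar* if its four $n\times n$ blocks are multiples of the identity. For $\eta_1,\eta_2\in[\eta,1]$ and $B\in\{E_1,E_2\}$, set $G_j:=G^{z_j}(i\eta_j)$ and $\mathcal G:=G_1BG_2$. Let $M_j,u_j,v_j$ be the corresponding quantities from (3.3).

*Step 1: Two deterministic inequalities.* For every block-scalar $A$ we claim that

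$$|\langle\mathcal GA\rangle|\lesssim\varepsilon^{-1}(1+\|X\|)\,\|A\|\,\Lambda_\eta.\tag{5.2}$$

Let $\|A\|_*:=(2n)^{-1/2}\|D_1^{1/2}AD_2^{1/2}\|_{\rm HS}$, so that $\|1\|_*^2=\Lambda_\eta$. We can write $G_j=D_j^{1/2}T_jD_j^{1/2}$ with $\|T_j\|\le1$. Hence $|\langle\mathcal GA\rangle|\le\|B\|_*\|A^*\|_*$.

If $P_j$ commutes with $D_j$, then $\|P_1AP_2\|_*\le\|P_1\|\|A\|_*\|P_2\|$. This gives

$$\|E_k\|_*\le\Lambda_\eta^{1/2},\qquad\|E_k(H_1-H_2)\|_*\le(\|H_1\|+\|H_2\|)\Lambda_\eta^{1/2}.$$

For $z_1\ne z_2$, the two matrices $E_k(H_1-H_2)$ are the off-diagonal block units, multiplied by numbers of modulus $|z_1-z_2|\ge\varepsilon$. So (5.2) follows. For $z_1=z_2$, Cauchy–Schwarz gives $\|A\|_*^2\le\|A\|^2\Lambda_\eta$ directly.

In the other direction, we have the scalar inequality

$$(s^2+\eta^2)^{-1/2}\lesssim(1+|s|)\int_\eta^1\frac{dy}{s^2+y^2}.$$

By the spectral theorem it implies

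$$\Lambda_\eta\lesssim(1+\|X\|)^2\int_\eta^1\!\!\int_\eta^1\langle\Im G_1\Im G_2\rangle\frac{d\eta_1d\eta_2}{\eta_1\eta_2},\qquad\langle\Im G_1\Im G_2\rangle=-\sum_k\langle G_1E_kG_2E_k\rangle.\tag{5.3}$$

*Step 2: An equation for the expectation.* Put $\mathcal S[R]:=2\langle RE_2\rangle E_1+2\langle RE_1\rangle E_2$. For bounded deterministic block-scalar $A$, the expansion (4.4) with $m=1$ gives

$$\mathbf E\big\langle\big(W\mathcal G+\mathcal S[G_1]\mathcal G+\mathcal S[\mathcal G]G_2\big)A\big\rangle=O\Big(\frac{n^\xi}{\sqrt n\,\eta}\Big).$$

To justify the error, note that the entries of $\mathcal G$ are $\prec1/\eta$ by (3.1) and Cauchy–Schwarz. Each second derivative of such an entry is a sum of products of one entry of $\mathcal G$ and two entries of $G_1,G_2$. The total error is therefore $\prec n^{-1}\cdot n^2\cdot n^{-3/2}\eta^{-1}$.

By the definition of $G_1$ and (3.3),

$$W\mathcal G=BG_2-\big(M_1^{-1}+\mathcal S[M_1]\big)\mathcal G.$$

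Choosing $A=E_kM_1$, we obtain for $x_k:=\mathbf E\langle\mathcal GE_k\rangle$

$$x_k=\mathbf E\Big\langle M_1\Big(\mathcal S[\mathcal G]M_2+BG_2+\mathcal S[G_1-M_1]\mathcal G+\mathcal S[\mathcal G](G_2-M_2)\Big)E_k\Big\rangle+O\Big(\frac{n^\xi}{\sqrt n\,\eta}\Big).$$

By the form of $M_j$, the first term has modulus at most $\varrho\max_l|x_l|$, where

$$\varrho:=v_1v_2+|z_1z_2|u_1u_2.$$

The second term is $O(1)$. For the last two we use (5.2) and the averaged local law; exceptional events are negligible since $\Lambda_\eta\le n^2$. Thus

$$(1-\varrho)\max_k|x_k|\lesssim n^\xi\Big(\frac1{\sqrt n\,\eta}+\frac{\mathbf E\Lambda_\eta}{\varepsilon n\eta}\Big).\tag{5.4}$$

*Step 3: Conclusion.* From (3.3),

$$2(1-\varrho)=(1-u_1)+(1-u_2)+(v_1-v_2)^2+(|z_1|u_1-|z_2|u_2)^2.$$

Under the first hypothesis,

$$\varepsilon\le\big||z_1|-|z_2|\big|\lesssim(1-u_1)+(1-u_2)+\big||z_1|u_1-|z_2|u_2\big|.$$

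Under the second, $u_1\le|z_1|^{-2}$ by (3.3). In both cases $1-\varrho\gtrsim\varepsilon^2$. Now (5.3), (5.4) and $\|X\|\prec1$ yield

$$\mathbf E\Lambda_\eta\lesssim n^{2\xi}\Big(\frac{\varepsilon^{-2}}{\sqrt n\,\eta}+\frac{\varepsilon^{-3}}{n\eta}\,\mathbf E\Lambda_\eta\Big).$$

Since $n\eta\ge\varepsilon^{-4}$, the last term can be absorbed into the left-hand side. ∎

## 6. Removal of the microscopic scales

### 6.1. The mean log-determinant of a shifted Gaussian matrix

Let $\Gamma$ be an $n\times n$ matrix of independent standard complex Gaussians. Let $Y$ be deterministic, with squared singular values $a_1,\dots,a_n$, and put

$$Q(\zeta):=e^{-\zeta}\prod_j(a_j+\zeta).$$

**Lemma 6.1.** *(i) For $b>0$ define*

$$\beta:=\Big(\sum_j\frac{b^2}{(a_j+b)^2}\Big)^{-1/2},\qquad\gamma:=\beta\Big(\sum_j\frac b{a_j+b}-b\Big).$$

*If $\beta,|\gamma|<1/4$, then, with an absolute implicit constant,*

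$$\mathbf E\,\ell_0(Y+\Gamma)=\log Q(b)+\tfrac12+O(\beta+|\gamma|).$$

*(ii) If $\theta:=\sum_ja_j^{-1}<1/4$, then $|\mathbf E\,\ell_0(Y+\Gamma)-\ell_0(Y)|\le2\theta$.*

*Proof.* By continuity we may assume that the $a_j$ are positive and distinct.

*Step 1: An exact formula.* We show that for every $b>-\min_ja_j$, with $b_+:=\max(b,0)$,

$$\mathbf E\,\ell_0(Y+\Gamma)=\log Q(b_+)+\int_0^\infty\Big(\frac1{2\pi i}\int_{b-i\infty}^{b+i\infty}\frac{Q(t)}{Q(\zeta)}\frac{d\zeta}{(t-\zeta)^2}\Big)dt.\tag{6.1}$$

Let $g$ be a standard complex Gaussian and let $k(a,\cdot)$ be the density of $|\sqrt a+g|^2$. The squared singular values of $Y+\Gamma$ have the classical noncentral Wishart density (see [12, 16])

$$\frac1{n!}\det[k(a_i,x_j)]\prod_{i<j}\frac{x_i-x_j}{a_i-a_j}.$$

Put $\mathcal K_sq(a):=\mathbf E\,q(|\sqrt a+\sqrt s\,g|^2)$. This is the planar heat semigroup acting on functions of $x=|w|^2$. Its generator is $\mathcal D=\partial_w\partial_{\bar w}=\partial_xx\partial_x$. On polynomials $\mathcal D$ lowers the degree, so $\mathcal K_s=e^{s\mathcal D}$ is unipotent there.

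Let $p_j$ be the polynomials of degree less than $n$ with $p_j(a_i)=\delta_{ij}$, and put $q_j:=e^{-\mathcal D}p_j$. The product in the density equals $\det[p_i(x_j)]=\det[q_i(x_j)]$. Andréief's identity therefore gives

$$\mathbf E\prod_jx_j^\lambda=\det\big[\mathcal K_1(x^\lambda q_j)(a_i)\big].$$

At $\lambda=0$ this matrix is the identity. Differentiating there,

$$\mathbf E\,\ell_0(Y+\Gamma)=\sum_j\mathcal K_1(q_j\log x)(a_j).\tag{6.2}$$

For a polynomial $p$ let $q^s:=e^{-s\mathcal D}p$. As distributions in the plane,

$$\mathcal D(q\log x)=(\mathcal Dq)\log x+2q'+\pi q(0)\delta_0.$$

Hence

$$\frac d{ds}\mathcal K_s(q^s\log x)(a)=2e^{s\mathcal D}\partial_xq^s(a)+q^s(0)\,\frac{e^{-a/s}}s,\qquad q^s(0)=\frac1s\int_0^\infty e^{-t/s}p(-t)\,dt.$$

The second identity holds because both sides equal $(-s)^kk!$ for $p=x^k$. Integrating over $s\in[0,1]$, we obtain

$$\mathcal K_1(q^1\log x)(a)=p(a)\log a+(\mathcal Rp)(a)+\int_0^\infty\frac{e^{-t-a}}{t+a}\,p(-t)\,dt,$$

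where $\mathcal R:=2\int_0^1e^{s\mathcal D}\partial_xe^{-s\mathcal D}ds$. This operator strictly lowers the degree. So $\sum_j(\mathcal Rp_j)(a_j)$, which is its trace on polynomials of degree less than $n$, vanishes. Thus (6.2) becomes

$$\mathbf E\,\ell_0(Y+\Gamma)=\log Q(0)+\int_0^\infty\sum_j\frac{e^{-t-a_j}}{t+a_j}\prod_{l\ne j}\frac{a_l+t}{a_l-a_j}\,dt.$$

The $j$-th summand is the residue of $Q(t)Q(\zeta)^{-1}(t-\zeta)^{-2}$ at $\zeta=-a_j$. Closing the contour in (6.1) to the left collects these residues and, when $t<b$, the residue $-Q'(t)/Q(t)$ at $\zeta=t$. The latter integrates to $\log Q(0)-\log Q(b_+)$. This proves (6.1).

*Step 2: Proof of (i).* Set $c_j:=\beta b/(a_j+b)$, so that $0<c_j\le\beta$ and $\sum_jc_j^2=1$. Define

$$h(w):=\frac{Q(b+b\beta w)}{Q(b)}=e^{\gamma w}\prod_j(1+c_jw)e^{-c_jw}.$$

Integrate by parts in $\zeta$, and substitute $t=b(1+\beta x)$ and $\zeta=b(1+i\beta y)$. The integral in (6.1) becomes

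$$\frac1{2\pi}\int_{-1/\beta}^\infty\int_{\mathbb R}\frac{h(x)}{h(iy)}\,\frac{\gamma-iy\,\omega(y)}{x-iy}\,dy\,dx,\qquad\omega(y):=\sum_j\frac{c_j^2}{1+ic_jy}.$$

Here $|\omega|\le1$ and $\omega(y)=1+O(\beta|y|)$. The inequality $\log(1+s)-s\le-s^2/(2+2|s|)$ for $s>-1$, and the concavity of the logarithm, give

$$0<h(x)\lesssim e^{-|x|/4},\qquad|h(iy)|=\prod_j(1+c_j^2y^2)^{1/2}\ge(1+y^2/16)^8.$$

Since $|x-iy|^{-1}$ is locally integrable, the term containing $\gamma$ in the numerator contributes $O(|\gamma|)$. In the other term $|y\omega(y)/(x-iy)|\le1$, so the region outside the square $|x|,|y|\le\beta^{-1/3}$ contributes $O(\beta)$.

Inside the square, $\log h(w)=\gamma w-w^2/2+O(\beta|w|^3)$ for $w=x$ and $w=iy$. Therefore

$$\frac{h(x)}{h(iy)}\,\omega(y)=e^{-(x^2+y^2)/2}\Big(1+O\big((\beta+|\gamma|)e^{|x|+|y|}\big)\Big).$$

Up to $O(\beta+|\gamma|)$, the integral thus equals

$$\frac1{2\pi}\iint_{\mathbb R^2}e^{-(x^2+y^2)/2}\,\frac{y^2-ixy}{x^2+y^2}\,dx\,dy=\frac12.$$

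*Step 3: Proof of (ii).* Take $b=-1/(2\theta)$. Since $a_j\ge1/\theta$, we have $Q'/Q\le2\theta-1\le-1/2$ on $[b,\infty)$. Hence $|Q(t)/Q(\zeta)|\le Q(t)/Q(b)\le e^{-t/2}$. The inner integral in (6.1) is then at most $e^{-t/2}/(2(t-b))\le\theta e^{-t/2}$ in modulus. ∎

### 6.2. The conditional mean

**Lemma 6.2.** *There is a real number $d_n$, depending only on $n$ and $f$, such that*
$$\mathbf E|\widetilde{\mathbf E}F(X')-\widehat F(X)-d_n|\lesssim n^{-c}.$$

*Proof.* Fix $z$ with $||z|-1|\ge2\varepsilon$, write $\eta=\eta(z)$, and let $s_j$ be the singular values of $X-\hat z$. Define

$$d(z):=-n\log(1+\tau)+\Big(\frac12-\frac{n\eta^2}\tau\Big)\mathbf 1(|z|<1),\qquad R(z):=\widetilde{\mathbf E}\,\ell_0(X'-z)-\ell_\eta(X-\hat z)-d(z).$$

We first show that

$$\mathbf P(|R(z)|>C\varepsilon)\lesssim\varepsilon.\tag{6.3}$$

For this we apply Lemma 6.1 to $Y=\sqrt{n/\tau}\,(X-\hat z)$ and $\Gamma=\sqrt n\widetilde X$. Then $a_j=ns_j^2/\tau$, and $X'-z$ is a deterministic multiple of $Y+\Gamma$.

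*Inside the disk.* Take $b=n\eta^2/\tau$. Substitution in (3.2) shows that $v^{\hat z}(\eta)=\eta/\tau$; this is the reason for our choice of $\eta(z)$. With $G=G^{\hat z}$, the local law gives

$$\gamma/\beta=n\eta\big(\langle\Im G(i\eta)\rangle-v^{\hat z}(\eta)\big)\prec1.$$

Together with (3.4) it also gives, with very high probability,

$$\beta^{-2}\ge\sum_j\frac{\eta^4}{(s_j^2+\eta^2)(s_j^2+4\eta^2)}=\frac{n\eta}3\Big(\langle\Im G(i\eta)\rangle-\frac12\langle\Im G(2i\eta)\rangle\Big)\gtrsim n\tau\varepsilon.$$

Lemma 6.1(i) now yields $|R(z)|\lesssim n^\xi(n\tau\varepsilon)^{-1/2}\le\varepsilon$ with very high probability.

*Outside the disk.* Here $\eta=\tau$. Proposition 5.1 with $z_1=z_2=\hat z$ gives

$$\mathbf E\sum_j\frac{\tau^2}{s_j^2+\tau^2}=n\tau^2\,\mathbf E\Lambda_\tau\lesssim\varepsilon^{17}.$$

So with probability $1-O(\varepsilon)$ this sum is at most $\varepsilon$. On that event all $s_j\ge\tau$, and hence $\sum_j\tau^2/s_j^2\le2\varepsilon$. It follows that

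$$0\le\ell_\tau(X-\hat z)-\ell_0(X-\hat z)\le2\varepsilon,\qquad\theta\le\frac{2\varepsilon}{n\tau}.$$

Lemma 6.1(ii) completes the proof of (6.3).

It remains to control the exceptional event. Put $e(z):=\|\ell_{\eta_0}(X'-z)-\ell_0(X'-z)\|_{L^2}$, so that $\int_\Omega e^2\lesssim n^{-c}$ by (4.2). By (4.1), the standard deviation of $R(z)$ is $\lesssim n^\xi+e(z)$. By (6.3) and Chebyshev's inequality, its mean obeys the same bound. Using (6.3) again with Cauchy–Schwarz,

$$\mathbf E|R(z)|\lesssim\varepsilon^{1/2}\big(n^\xi+e(z)\big).$$

Integrate this against $|\varphi|\in L^2$, and use (4.2) to replace $\ell_0$ by $\ell_{\eta_0}$. This proves the lemma with $d_n=\int\varphi(z)d(z)\,d^2z$. ∎

### 6.3. The conditional variance

**Lemma 6.3.** $\mathbf E|F(X')-\widetilde{\mathbf E}F(X')|^2\lesssim n^{-c}$.

*Proof.* Let $P_s\Phi(Y):=\widetilde{\mathbf E}\,\Phi(Y+\sqrt s\widetilde X)$ be the matrix heat semigroup, with generator $n^{-1}\sum_{a,b}\partial_{ab}\bar\partial_{ab}$. Write $\nabla\Phi:=(\bar\partial_{ab}\Phi)_{a,b}$.

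Fix $\eta>0$ and $s\ge0$, and put $\Phi:=P_s\ell_\eta$. We claim that for all $Y_1,Y_2$,

$$\big|\operatorname{Tr}\nabla\Phi(Y_1)^*\nabla\Phi(Y_2)\big|\le2n\,\Lambda_\eta(Y_1,Y_2),\tag{6.4}$$

where $\Lambda_\eta$ is formed from the Hermitisations of $Y_1$ and $Y_2$.

The function $\Phi$ is invariant under left and right multiplication by unitaries. At a diagonal matrix its gradient is diagonal, as one sees by conjugating with diagonal sign matrices. So if $Y=\sum_js_j\mathbf u_j\mathbf v_j^*$ is a singular value decomposition, then

$$\nabla\Phi(Y)=\sum_j\lambda_j\mathbf u_j\mathbf v_j^*,\qquad\lambda_j=\tfrac12\phi_j'(s_j).$$

Here $\phi_j(w)$ is the value of $\Phi$ at $\operatorname{diag}(s_1,\dots,s_n)$ with $s_j$ replaced by $w\in\mathbb C$.

The function $\phi_j$ is smooth and radial. By (4.6) it is subharmonic, and $\phi_j(w)\le\phi_j(0)+2\log(1+2|w|/\eta)$. It is therefore a convex function of $\log|w|$ with slope in $[0,2]$, which means $0\le s_j\lambda_j\le1$. Also $|\lambda_j|\le1/\eta$ by (4.6). Together,

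$$|\lambda_j|\le\sqrt2\,(s_j^2+\eta^2)^{-1/2}.$$

Using primes for the data of $Y_2$, the left-hand side of (6.4) is thus at most

$$\sum_{j,k}\frac{|\langle\mathbf u_j,\mathbf u_k'\rangle|^2+|\langle\mathbf v_j,\mathbf v_k'\rangle|^2}{(s_j^2+\eta^2)^{1/2}(s_k'^2+\eta^2)^{1/2}}=\operatorname{Tr}D_1D_2.$$

This proves (6.4).

For real $\Phi_1,\Phi_2$, differentiating $P_s(P_{\tau-s}\Phi_1\cdot P_{\tau-s}\Phi_2)$ in $s$ gives the standard covariance identity

$$P_\tau(\Phi_1\Phi_2)-P_\tau\Phi_1\,P_\tau\Phi_2=\frac2n\int_0^\tau P_s\Big[\Re\operatorname{Tr}(\nabla P_{\tau-s}\Phi_1)^*\,\nabla P_{\tau-s}\Phi_2\Big]ds.$$

Apply it to $\Phi_j(X)=\ell_\eta(X-\hat z_j)$ with $\eta=\sqrt{1+\tau}\,\eta_0$. Up to an additive constant, $\Phi_j(X+\sqrt\tau\widetilde X)$ equals $\ell_{\eta_0}(X'-z_j)$. Let $\mathcal C(z_1,z_2)$ be the expectation of the conditional covariance of these two variables given $X$. By (6.4),

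$$|\mathcal C(z_1,z_2)|\le4\int_0^\tau\mathbf E\,\Lambda_\eta\big(X+\sqrt s\widetilde X-\hat z_1,\;X+\sqrt s\widetilde X-\hat z_2\big)\,ds.$$

Suppose that $||z_1|-|z_2||\ge\varepsilon$. After division by $\sqrt{1+s}$, the matrix $X+\sqrt s\widetilde X$ satisfies Assumption 2.1, the moduli of the two shifts still differ by at least $\varepsilon$, and the regularisation is at least $\eta_0$. Proposition 5.1 gives

$$|\mathcal C(z_1,z_2)|\lesssim\tau\varepsilon^{-9}\sqrt n=\varepsilon^{11}.$$

The other pairs in $\Omega^2$ form a set of measure $O(\varepsilon)$, on which $|\mathcal C|\lesssim n^\xi$ by (4.1). Therefore

$$\mathbf E|F(X')-\widetilde{\mathbf E}F(X')|^2=\iint\varphi(z_1)\varphi(z_2)\,\mathcal C(z_1,z_2)\,d^2z_1d^2z_2\lesssim\varepsilon^{11}+n^\xi\varepsilon^{1/2}.\qquad∎$$

Lemmas 6.2 and 6.3 together prove Proposition 3.3.

## 7. The Ginibre ensemble

We prove Proposition 3.5. In this section $S=S_{\widetilde X}$, and $\partial,\bar\partial$ are derivatives in $z$. Let

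$$d\mu:=\frac n\pi e^{-n|z|^2}d^2z,\qquad\phi_k(z):=\sqrt{n^k/k!}\;z^k.$$

The $\phi_k$ are orthonormal in $L^2(\mu)$. Let $\Pi$ be the projection onto the span of $\phi_0,\dots,\phi_{n-1}$. By Ginibre's formula (see e.g. [23]), the eigenvalues have law $|\Psi|^2d\mu^{\otimes n}$, where $\Psi:=(n!)^{-1/2}\det[\phi_{k-1}(z_j)]$. The one-point intensity is

$$\sum_{k<n}|\phi_k|^2\,d\mu=\frac n\pi\,\mathbf P(\mathcal E>|z|^2)\,d^2z,\tag{7.1}$$

where $\mathcal E$ is the average of $n$ independent standard exponential variables.

### 7.1. Computation of the expectation

By (7.1), $\mathbf ES(f)=n\,\mathbf EI(\mathcal E)$, where $I(s):=\pi^{-1}\int_{|z|^2<s}f$. The divergence theorem gives

$$I''(s)=\frac1{4\pi s}\int_{|z|^2<s}\Delta f.$$

Since $\Delta f\in L^2$, this is $\frac12$-Hölder continuous for $s\ge1/2$. So $I$ differs from its quadratic Taylor polynomial at $1$ by $O(|s-1|^{5/2})$ for all $s\ge0$. As $\mathcal E$ has mean $1$ and variance $1/n$, and $\mathbf E|\mathcal E-1|^{5/2}\lesssim n^{-5/4}$,

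$$\mathbf ES(f)=nI(1)+\tfrac12I''(1)+O(n^{-1/4}).$$

This is (2.3) with $\kappa_4=0$.

### 7.2. Computation of the characteristic function

Let $A$ be an operator defined on the $\phi_k$, and let $A_j$ be its action in the variable $z_j$. Expanding the determinant by multilinearity gives

$$\Big\|\sum_jA_j\Psi-\sum_{k<n}\langle\phi_k,A\phi_k\rangle\Psi\Big\|^2=\sum_{k<n}\|(1-\Pi)A\phi_k\|^2.\tag{7.2}$$

Indeed, the determinants in which one $\phi_k$ is replaced by $(1-\Pi)A\phi_k$ are mutually orthogonal.

When $A$ is multiplication by $h$, (7.1) and (7.2) give $\operatorname{Var}S(h)\le\frac n\pi\|h\|^2_{L^2(\mathbb C)}$. Estimating the mean by (7.1) and Cauchy–Schwarz, we obtain

$$\mathbf E\Big|\frac1nS(h)-\frac1\pi\int_{\mathbb D}h\Big|\lesssim n^{-1/4}\|h\|_{L^2(\mathbb C)}.\tag{7.3}$$

Split $f=f_-+f_0+f_+$ into its negative, zero and positive angular Fourier modes. These projections commute with $\Delta$, so the three parts are smooth, compactly supported and bounded in $H^2$. Put $g:=f_-+f_0/2$. Then $f=g+\bar g$.

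On $L^2(\mu)$ we have $\bar\partial^*=n\bar z-\partial$ and $[\bar\partial,\bar\partial^*]=n$. Hence $N:=n^{-1}\bar\partial^*\bar\partial$ is a number operator, diagonalised by the complex Hermite polynomials. Its eigenvalues are $0,1,2,\dots$, its kernel is spanned by the $\phi_k$ with $k\ge0$, and

$$(\bar\partial^*)^2\bar\partial^2=n^2N(N-1).$$

For $k<n$, the function $g\phi_k$ has only angular modes at most $k$. Its component in $\ker N$ therefore lies in the range of $\Pi$. Since $(l-1)^2\le l(l-1)$ for $l\ge1$,

$$\|(1-\Pi)(1-N)(g\phi_k)\|^2\le n^{-2}\|\bar\partial^2(g\phi_k)\|^2=n^{-2}\|(\bar\partial^2g)\phi_k\|^2.$$

By (7.1), the sum over $k<n$ is $O(1/n)$. Apply (7.2) to $A=(1-N)g$. Since $N\phi_k=0$, we have $\sum_{k<n}\langle\phi_k,A\phi_k\rangle=\mathbf ES(g)$, and thus

$$\Big\|L_n(g)\Psi-\sum_jN_j\big(g(z_j)\Psi\big)\Big\|\lesssim n^{-1/2}.$$

Take the inner product with $e^{-i\lambda L_n(f)}\Psi$, for $|\lambda|\le1$, and move each $\bar\partial_j^*$ to the other side. As $\Psi$ is holomorphic,

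$$\mathbf E\,L_n(g)e^{i\lambda L_n(f)}=i\lambda\,\mathbf E\Big[\frac1nS(\partial f\,\bar\partial g)\,e^{i\lambda L_n(f)}\Big]+O(n^{-1/2}).$$

By Sobolev embedding, $\|\partial f\,\bar\partial g\|_{L^2}\lesssim1$. So (7.3) allows us to replace $n^{-1}S(\partial f\,\bar\partial g)$ by $\vartheta:=\pi^{-1}\int_{\mathbb D}\partial f\,\bar\partial g$, with error $O(n^{-1/4})$. Add the complex conjugate of the same identity at $-\lambda$. For $\Phi(\lambda):=\mathbf Ee^{i\lambda L_n(f)}$ this gives

$$\Phi'(\lambda)=-2\lambda(\Re\vartheta)\,\Phi(\lambda)+O(n^{-1/4}),\qquad\text{hence}\qquad\Phi(1)=e^{-\Re\vartheta}+O(n^{-1/4}).$$

It remains to identify $\Re\vartheta$. The functions $\bar\partial f_-,\bar\partial f_0,\bar\partial f_+$ are orthogonal in $L^2(\mathbb D)$. Also $\partial f=\overline{\bar\partial f}$ and $|\bar\partial f_-|=|\partial f_+|$. Therefore

$$2\Re\vartheta=\frac1\pi\int_{\mathbb D}\big(2|\bar\partial f_-|^2+|\bar\partial f_0|^2\big)=\frac1\pi\int_{\mathbb D}|\bar\partial f|^2+\frac1\pi\int_{\mathbb D}\big(|\partial f_+|^2-|\bar\partial f_+|^2\big).$$

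The first term equals $\frac1{4\pi}\int_{\mathbb D}|\nabla f|^2$. By Stokes' theorem, the second equals

$$\frac1{2\pi i}\oint_{\partial\mathbb D}\overline{f_+}\,df_+=\sum_{k>0}k|\widehat f(k)|^2=\frac12\sum_{k\in\mathbb Z}|k||\widehat f(k)|^2.$$

Thus $2\Re\vartheta$ is $C(f,f)$ with $\kappa_4=0$. This proves Proposition 3.5 and completes the proof of Theorem 2.2. ∎
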